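# Escort probabilities give the only conformal flattenings of classical and quantum monotone divergences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohara, Matsuzoe and Amari showed that a rescaled alpha-divergence on the probability simplex is the canonical divergence of a dually flat structure, with escort probabilities as affine coordinates. This paper determines all flattenings of this kind, for all continuous divergences that obey the data processing inequality, on both probability vectors and density matrices. For any fixed number $N\ge3$ of outcomes or levels, only multiples of alpha-divergences can be flattened, and the flat coordinates must be escort probabilities normalized by a linear weight. Neither smoothness nor decomposability is assumed. We also prove that the Voronoi diagrams of such a divergence have flat bisectors in some chart exactly when it is an increasing function of an alpha-divergence. Both classifications fail for $N=2$.

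## 1. Introduction

The escort probability $P_i=p_i^q/\sum_jp_j^q$ originates in multifractal analysis and nonextensive statistics. Ohara, Matsuzoe and Amari [1] found a geometric role for it. For $q>0$, dividing the $\alpha$-divergence by $\sum_jp_j^q$ produces a dually flat structure with $P$ as an affine coordinate system. The $\alpha$-Voronoi diagrams on an $n$-dimensional simplex can then be computed from a polyhedron of dimension $n+1$. Their theorem provides one flattening for each of these divergences, and leaves open what else can be flattened and how.

Our first aim is to strengthen that theorem to a complete classification, in which the divergence, the conformal factor and the coordinates are all unknown, and to carry it over to quantum states. Our second aim is to find every monotone divergence whose Voronoi diagrams become polyhedral after a change of coordinates.

Conformal flattening has since been extended to deformed geometries [2, 3] and to logarithmic divergences [4], and conformal and scaled Bregman divergences have been studied in their own right [5, 6]. These works enlarge the supply of examples. Voronoi diagrams of Bregman divergences are treated in [7, 8], and those of quantum states in [9].

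The closest uniqueness results prescribe the form of the coordinates. Amari [10] characterized $\alpha$-divergences on positive measures as the $f$-divergences that are also decomposable Bregman divergences. Amari, Ohara and Matsuzoe [11] singled out the $q$-family, among deformed exponential families, by the conformal relation between its flat and invariant geometries. Jiao *et al* [12] showed that for $N\ge3$ the Kullback–Leibler divergence is, up to scale, the only monotone Bregman divergence in the coordinates $p_i$. Here the coordinates may be any continuous functions and the conformal factor is arbitrary. The power law is derived from data processing on a single state space.

Section 2 fixes the setting. Section 3 gives the main theorem and reduces it to a rigidity property of flat bisectors, which is proved in section 4. Section 5 treats Voronoi diagrams. Two auxiliary proofs are placed in the appendices.

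Throughout, $q=(1-\alpha)/2$ may be any real number, and $N\ge3$ unless stated otherwise.

## 2. Preliminaries

Let $\mathcal A$ be the space of real diagonal $N\times N$ matrices (the *classical* case) or of Hermitian $N\times N$ matrices (the *quantum* case), with $\langle a,b\rangle=\operatorname{tr}ab$. The state space is
$$\mathcal M=\{p\in\mathcal A\mid p>0,\ \operatorname{tr}p=1\}.$$
Its dimension $n$ is $N-1$ or $N^2-1$, respectively. We write $\mathcal S$ for the classical state space and put $o=I/N$.

A *channel* is a stochastic matrix, respectively a completely positive trace-preserving map, that sends $\mathcal M$ into itself. A *divergence* is a continuous function $D\ge0$ on $\mathcal M\times\mathcal M$ that vanishes exactly on the diagonal. It is *monotone* if $D(Kp,Kr)\le D(p,r)$ for every channel $K$. A monotone divergence is invariant under the group $G$ of permutations, respectively unitary conjugations.

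Let $\ln_qt=(t^{1-q}-1)/(1-q)$, with $\ln_1=\ln$, and define
$$x(p)=p^q,\qquad y(p)=\frac1q\ln_qp\qquad(q\ne0),$$
$$x(p)=I+\ln p-\frac{\operatorname{tr}\ln p}{N}I,\qquad y(p)=p-\frac{\operatorname{tr}p\ln p}{N}I\qquad(q=0).$$
The $\alpha$-divergence [10, 13] is
$$D^{(\alpha)}(p,r)=\langle x(p),\,y(p)-y(r)\rangle. \tag{1}$$
For $q\ne0,1$ it equals $(1-\operatorname{tr}p^qr^{1-q})/(q(1-q))$. For $q=1$ it is the relative entropy $\operatorname{tr}p(\ln p-\ln r)$, and for $q=0$ it is the reversed relative entropy.

Call $c\in\mathcal A$ a *weight* if $Z_c(p):=\langle c,x(p)\rangle$ is positive on $\mathcal M$. For $q\neq0$, the set $x(\mathcal M)$ meets each ray of the positive definite cone once, so the weights are the nonzero $c\ge0$. For $q=0$, it is the hyperplane of trace $N$, so the weights are the positive multiples of $I$. In both cases
$$P_c(p)=x(p)/Z_c(p)$$
is a diffeomorphism onto an open convex subset of the hyperplane $\langle c,\cdot\rangle=1$. For $q\ne0$, $P:=P_I$ is the usual escort probability or escort density matrix.

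Choose $E_0$ with $\langle c,E_0\rangle=1$ and a basis $E_1,\dots,E_n$ of $c^\perp$, and write
$$P_c(p)=E_0+\sum_{i=1}^n\eta_i(p)E_i. \tag{2}$$
Any such $\eta$ is called a system of *escort coordinates of weight $c$*. The affine functions of $\eta$ are exactly the functions $\langle P_c(p),v\rangle$ with $v\in\mathcal A$.

A continuous map $\eta:\mathcal M\to\mathbf R^n$ *straightens* $D$ if for all $r\ne s$ there is an affine function $\ell_{rs}$ such that
$$\operatorname{sgn}\ell_{rs}(\eta(p))=\operatorname{sgn}\big(D(p,s)-D(p,r)\big),\qquad p\in\mathcal M. \tag{3}$$
Taking $p=r$ and $p=s$ shows that $\eta$ is injective. By invariance of domain it is a homeomorphism onto an open set $\Omega$, which we often identify with $\mathcal M$.

We repeatedly use the following *sign principle*. Suppose that a continuous function $F$ on $\Omega$ has zeros and takes both signs near each of them. If $\ell\neq0$ is affine and $\ell F\ge0$, then $\operatorname{sgn}\ell=\operatorname{sgn}F$, and $\ell$ is unique up to a positive factor. Indeed, $\ell$ vanishes at the zeros of $F$ by continuity, and it changes sign wherever it vanishes.

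A *lift* assigns an affine function $w_r$ to each $r$ so that $w_r-w_s$ is a positive multiple of $\ell_{rs}$ for all $r\ne s$. The next lemma does not require monotonicity. It is proved in Appendix A.

**Lemma 1.** *Let $\eta$ straighten a divergence $D$.*

i) *A continuous lift exists.*

ii) *Any two lifts are related by $w'_r=Cw_r+b$, with $C>0$ and a fixed affine function $b$.*

iii) *If $\eta'$ also straightens $D$, then $(1,\eta'(p))=\mu(p)L(1,\eta(p))$, where $\mu>0$ and $L\in GL(n+1,\mathbf R)$. The matrix $L$ is unique up to a positive factor.*

## 3. Conformal flattenings and escort probabilities

A *conformal flattening* of $D$ is a representation
$$\lambda(p)D(p,r)=\psi^*(p)+\psi(r)-\sum_{i=1}^n\theta^i(r)\eta_i(p), \tag{4}$$
where $\lambda>0$ and $\eta$ is continuous. No regularity is required of $\lambda,\theta,\psi$ or $\psi^*$. The canonical divergence of a dually flat space with global affine coordinates has the form of the right-hand side. Factors depending on $r$ instead of $p$ are covered by exchanging the arguments of $D$.

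**Theorem 1.** *The following hold in both the classical and the quantum case.*

i) *For each real $\alpha$ and each weight $c$, the escort coordinates (2), together with*
$$\lambda=\frac1{Z_c},\qquad\theta^i=\langle E_i,y\rangle,\qquad\psi=-\langle E_0,y\rangle,\qquad\psi^*=\langle P_c,y\rangle,$$
*form a conformal flattening of $D^{(\alpha)}$. They are the dual coordinates and potentials of a dually flat structure with metric $h=\lambda g$. Here $g$ is the Fisher metric, respectively the Wigner–Yanase–Dyson metric.*

ii) *Conversely, if a monotone divergence $D$ has a conformal flattening, then $D$ is a positive multiple of some $D^{(\alpha)}$. The flattening is one of those in i), up to constant factors and the addition of an affine function of $\eta$ to $\psi^*$, which shifts $\theta$ and $\psi$ by constants.*

iii) *$D^{(\alpha)}$ is monotone for every $\alpha$ in the classical case, and exactly for $|\alpha|\le3$ in the quantum case.*

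Theorem 1 of [1] is the classical case of i) with $c=I$ and $q>0$, up to the constant factor $q$. Part i) follows the idea of [1, 14]; see also [2, 6]. The range in iii) is familiar, and we only check that it is sharp at each fixed $N$. The main new assertion is ii). It rests on the following result.

**Proposition 1.** *Suppose that $\eta$ straightens a monotone divergence $D$. Then there is an $\alpha$ such that $\eta$ is a system of escort coordinates of some weight and $D=\Phi\circ D^{(\alpha)}$, with $\Phi$ continuous and strictly increasing.*

Proof of Theorem 1) i) Dividing (1) by $Z_c(p)$ and inserting (2) gives (4). Since $D^{(\alpha)}(p,\cdot)$ is minimal at $p$, we have $\langle x,dy\rangle=0$. Hence
$$d\psi^*=\sum_i\theta^id\eta_i,\qquad d\psi=\sum_i\eta_id\theta^i,\qquad\sum_id\theta^id\eta_i=\frac{\langle dx,dy\rangle}{Z_c}.$$
In an eigenbasis of $p$,
$$\langle dx,dy\rangle=\sum_{i,j}\frac{(p_i^q-p_j^q)(\ln_qp_i-\ln_qp_j)}{q(p_i-p_j)^2}\,|dp_{ij}|^2,$$
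with limits understood when $q=0$ or $p_i=p_j$. This is the metric $g$, and its coefficients are positive. Thus $\psi^*$ has positive definite Hessian $\lambda g$ on the convex domain of $\eta$. Its gradient $\theta$ is therefore a global coordinate system, and $\psi$ is its Legendre conjugate.

ii) Put $w'_r=\sum_i\theta^i(r)\eta_i-\psi(r)$. By (4),
$$w'_r(p)-w'_s(p)=\lambda(p)\big(D(p,s)-D(p,r)\big).$$
So $\eta$ straightens $D$, and $w'$ is a lift. Proposition 1 supplies $\alpha$, $c$ and $\Phi$. By (1), $w_r=\langle P_c,y(r)\rangle$ is another lift, so $w'=Cw+b$ by Lemma 1. It follows that
$$\lambda(p)\,\Phi\big(D^{(\alpha)}(p,r)\big)=w'_p(p)-w'_r(p)=C\,D^{(\alpha)}(p,r)/Z_c(p).$$
Hence $\Phi(v)/v=C/(\lambda(p)Z_c(p))$ for every positive value $v$ of $D^{(\alpha)}(p,\cdot)$. Any two points $p$ share all sufficiently small values $v$. Therefore $\lambda Z_c$ is constant and $\Phi$ is linear. The remaining assertions follow from $w'=Cw+b$ and $\psi^*(p)=w'_p(p)$.

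iii) See Appendix B. Q.E.D.

**Corollary 1.** *A conformal flattening of a monotone divergence has a $G$-invariant factor exactly when $c$ is a multiple of $I$. A constant factor is possible only for multiples of the relative entropy and of its reverse.*

Proof) The map $x$ is equivariant and its image spans $\mathcal A$. Thus $Z_c$ is invariant exactly when $c$ is. Moreover, $Z_I$ is constant exactly when $q=0$ or $q=1$. Q.E.D.

*Remark 1*: The bound $N\ge3$ is sharp. For $N=2$, the squared trace distance is monotone, and it is a multiple of the squared Euclidean distance on the interval or the Bloch ball. It therefore has the form (4). It is not an increasing function of any $D^{(\alpha)}$, because for diagonal states with $r_1-p_1=\varepsilon$ we have $D^{(\alpha)}(p,r)\sim\varepsilon^2/(2p_1p_2)$, which depends on $p$.

## 4. Rigidity of flat bisectors

We now prove Proposition 1. Steps 1–5 determine the coordinates, and steps 6–8 determine the divergence. The key observation is that data processing forces every hypersurface $p_i/p_j=\text{const}$ to be flat. For $N=3$ these curves form a hexagonal web, and step 3 is close in spirit to the Graf–Sauer theorem [15], although we do not use that theorem. Step 6 adapts the classical argument of Aczél and Pfanzagl for the logarithmic score [16].

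Proof of Proposition 1)

*Step 1: a symmetric chart.* Put $X=(1,\eta)$. For $\sigma\in G$, the map $\eta\circ\sigma$ also straightens $D$. By Lemma 1 there is a unique $L_\sigma$ with $|\det L_\sigma|=1$ such that $X(\sigma p)$ is a positive multiple of $L_\sigma X(p)$. Uniqueness makes $\sigma\mapsto L_\sigma$ a representation. It is continuous, since a projective map depends continuously on the images of $n+2$ points in general position.

Average the first coordinate of $\mathbf R^{n+1}$ over the compact group $G$. This gives an invariant linear functional $\varphi$ that is positive on $X(\mathcal M)$. The map
$$\zeta(p)=\frac{X(p)}{\varphi(X(p))}-\frac{X(o)}{\varphi(X(o))}\in V:=\ker\varphi$$
straightens $D$, and it satisfies $\zeta(o)=0$ and $\zeta(\sigma p)=L_\sigma\zeta(p)$. Give $V$ an invariant inner product, and from now on let $\Omega=\zeta(\mathcal M)$.

We shall show that, for some $q$,
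$$\zeta\text{ is an invertible linear image of }P-o. \tag{5}$$
It then follows that $X(p)$ is a positive multiple of $Lx(p)$ for a linear isomorphism $L:\mathcal A\to\mathbf R^{n+1}$. The first component of $L$ defines a weight, and $\eta$ is a system of escort coordinates of that weight.

*Step 2: level sets of ratios are flat.* In steps 2–4 we take $\mathcal M=\mathcal S$. Write $u_i=\ln p_i$, and let $e_i$ be the vertices of the simplex.

Let $s=r-\varepsilon(e_i-e_j)$ with $\varepsilon>0$. Let $K$ be the channel that merges the outcomes $i,j$ and splits them again in the ratio $p_i:p_j$. It fixes $p$. If $p_i/p_j>r_i/r_j$, then $r$ lies between $s$ and $Ks$. A mixture of $K$ and the identity then fixes $p$ and sends $s$ to $r$. Using also the symmetric argument, we obtain
$$\frac{p_i}{p_j}>\frac{r_i}{r_j}\ \Rightarrow\ D(p,r)\le D(p,s),\qquad\frac{p_i}{p_j}<\frac{s_i}{s_j}\ \Rightarrow\ D(p,r)\ge D(p,s). \tag{6}$$

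Normalize $\ell_{rs}$ to have unit gradient and take a limit point as $\varepsilon\to0$. By the sign principle, for each real $t$ there is a unique affine function $\ell^{ij}_t$ with unit gradient such that
$$\operatorname{sgn}\ell^{ij}_t=\operatorname{sgn}(u_i-u_j-t)\quad\text{on }\Omega.$$
By uniqueness, these functions depend continuously on $t$, satisfy $\ell^{ji}_{-t}=-\ell^{ij}_t$, and are permuted by $G$.

For distinct $i,j,k$,
$$\text{any two of }\ \ell^{ij}_a,\ \ell^{jk}_b,\ \ell^{ik}_{a+b}\ \text{ are independent and span the third}. \tag{7}$$
Indeed, their zero sets differ, any two have common zeros in the open set $\Omega$, and the third vanishes at all of these.

*Step 3: each family is a pencil.* Let $W_{ij}$ be the span of all $\ell^{ij}_t$. Its dimension is at least two and, by symmetry, does not depend on $i,j$. We claim that it equals two.

Suppose first that $N\ge4$. Let $V_\delta$ be the span of $\ell^{12}_0,\ell^{12}_\delta,\ell^{23}_0$. If $V_\delta$ contains $\ell^{23}_b$, then by (7) it contains $\ell^{13}_b$ and $\ell^{13}_{b+\delta}$, and hence $\ell^{23}_{b\pm\delta}$. So it contains the members of all three families with parameter in $\delta\mathbf Z$. The spaces $V_{2^{-m}}$ therefore increase with $m$, and continuity gives
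$$\dim(W_{12}+W_{23}+W_{13})\le3.$$
The same holds with any index $k\ge3$ in place of the index $3$. If $\dim W_{12}=3$, then $W_{12}$ contains every $W_{1k}$. But $o$ is the only common zero of the $\ell^{1k}_0$. Together with $\ell^{12}_1$ they therefore span all affine functions, a space of dimension $N\ge4$. This is a contradiction.

Now let $N=3$. A cyclic permutation acts on the plane $V$ as a rotation of order three. For $t>0$, the inequalities $\ell^{12}_t,\ell^{23}_t,\ell^{31}_t\le0$ thus define an equilateral triangle $T_t$ centred at $0$. The set $T_t\cap\Omega$ is compact, as its description in terms of $u$ shows. It is also nonempty and open in $T_t$, so $T_t\subset\Omega$. Consequently the triangles increase with $t$ and exhaust $\Omega$.

If their sizes are unbounded, then $\Omega=V$. The lines $\ell^{12}_t=0$ are then disjoint, hence parallel, and the claim follows.

Otherwise the triangles converge to the triangle $\overline\Omega$. Each limit point of $\ell^{12}_t$ as $t\to\infty$ defines one of its three sides. The set of limit points is connected, so $\ell^{12}_\infty$ exists. By symmetry all $\ell^{ij}_\infty$ exist and define sides. The sides given by $\ell^{12}_\infty$ and $\ell^{31}_\infty$ differ, so $\ell^{32}_\infty$ is independent of at least one of these two functions. By (7), the triples
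$$(\ell^{13}_a,\ \ell^{12}_{t+a},\ \ell^{32}_t),\qquad(\ell^{12}_a,\ \ell^{32}_{t+a},\ \ell^{31}_t)$$
are dependent. Letting $t\to\infty$ places either $W_{13}$ or $W_{12}$ in a two-dimensional space. The claim follows.

*Step 4: the power law.* The functions $\xi_{ij}=\ell^{ij}_0$ are linear. The linear relation among $\xi_{ij},\xi_{jk},\xi_{ki}$ is unique up to scale, and a permutation of order three can only multiply it by $1$. Hence $\xi_{ij}+\xi_{jk}+\xi_{ki}=0$.

Put $z_i=N^{-1}\sum_{j\ne i}\xi_{ij}$. Then $z_i-z_j=\xi_{ij}$, and $z$ identifies $V$ equivariantly with $\{z\in\mathbf R^N\mid\sum z_i=0\}$. Averaging $\ell^{ij}_1$ over the stabilizer of $\{i,j\}$ gives a nonzero multiple of $1+\beta(z_i+z_j)/2$, with $\beta$ independent of $i,j$. By step 3,
$$W_{ij}=\operatorname{span}\{z_i-z_j,\ 1+\beta(z_i+z_j)/2\}.$$

If $\beta=0$, then $z_i-z_j=\gamma(u_i-u_j)$ for one continuous function $\gamma$. Using three indices gives $\gamma(a+b)=\gamma(a)+\gamma(b)$. So $\gamma$ is linear, and it is nonzero by injectivity. This is (5) with $q=0$.

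If $\beta\ne0$, put $Y_i=1+\beta z_i$, so that $W_{ij}=\operatorname{span}\{Y_i,Y_j\}$. If $Y_1$ vanished somewhere in $\Omega$, it would be proportional both to some $\ell^{12}_t$ and to some $\ell^{13}_{t'}$, contrary to (7). Thus every $Y_i$ is positive on $\Omega$. Now $\ln(Y_i/Y_j)=\gamma(u_i-u_j)$, and as before $\gamma(t)=qt$ with $q\ne0$. Since $\sum Y_i=N$, we get $Y=NP$. This proves (5) in the classical case.

*Step 5: the quantum chart.* Now $V$ is a nontrivial real representation of $U(N)$, of dimension $N^2-1$, on which scalars act trivially. Let $V_0$ be the subspace fixed by the diagonal unitaries. Injectivity and equivariance give $\zeta(\mathcal S)=\Omega\cap V_0$, so $\dim V_0=N-1$.

Take a nontrivial irreducible constituent of $V\otimes\mathbf C$. Its highest weight, in the sense of representation theory, is a nonzero nonincreasing integer vector with sum zero. Such a vector majorizes $(1,0,\dots,0,-1)$. Every integer vector majorized by the highest weight occurs as a weight, so all $N(N-1)$ roots occur. Together with $V_0$ they exhaust the dimension. Hence $V$ has the character of the adjoint representation, and we may identify it with the traceless Hermitian matrices.

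Every classical channel extends to a quantum one by first discarding the off-diagonal entries. Steps 2–4 therefore apply to $\zeta:\mathcal S\to V_0$, and give (5) on $\mathcal S$. The linear map in (5) commutes with permutations, so it is a scalar. Unitary equivariance then extends (5) to all of $\mathcal M$.

*Step 6: the classical lift.* We now use the chart $P$. Lemma 1 provides a continuous map $r\mapsto w_r\in\mathcal A$ such that
$$\operatorname{sgn}\langle x(p),w_r-w_s\rangle=\operatorname{sgn}\big(D(p,s)-D(p,r)\big). \tag{8}$$
We claim that
$$w_r=Cy(r)+b\quad\text{for some }C>0,\ b\in\mathcal A. \tag{9}$$

Let $\mathcal M=\mathcal S$, $q\ne0$ and $s=r-\varepsilon(e_i-e_j)$. Fix $k\ne i,j$. In (6) and (8), keep $p_i/p_j$ fixed and let $p_k^q$ dominate the other components of $x(p)$. The two alternatives in (6) show that the $k$th component of $w_r-w_s$ is both nonnegative and nonpositive. Any two points with the same $k$th coordinate are joined by finitely many moves that do not involve $k$. Hence $(w_r)_k=f_k(r_k)$ for continuous functions $f_k$ on $(0,1)$.

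Put $A=f_i(r_i)-f_i(r_i-\varepsilon)$ and $B=f_j(r_j+\varepsilon)-f_j(r_j)$. Taking $p=s$ and $p=r$ in (8) yields
$$(s_i/s_j)^qA<B<(r_i/r_j)^qA. \tag{10}$$
Since $N\ge3$, this holds whenever $r_i+r_j<1$ and $0<\varepsilon<r_i$. It implies $qA>0$. So each $qf_i$ is strictly increasing, and hence differentiable almost everywhere.

Given $r_j$, choose a point $r_i<1-r_j$ at which $f_i$ is differentiable. Dividing (10) by $\varepsilon$ and letting $\varepsilon\to0$ shows that $f_j$ has a right derivative at $r_j$, with
$$r_j^qf'_{j,+}(r_j)=r_i^qf_i'(r_i).$$
One small $r_i$ serves any two values of $r_j$. The left side is therefore constant, and the equation shows that the constant is the same for all indices. A continuous function with a continuous right derivative is $C^1$. Thus the $f_j$ are a common multiple of $\ln_q$, up to additive constants. As $qf_j$ increases, (9) follows.

For $q=0$, let $u_k\to\infty$ in (6) and (8), with $u$ taken modulo constants. The same argument shows that the traceless part of $w_r$ has components $f_k(r_k)$. Their sum is zero, so $A=B$. Taking $r_i$ just above $\varepsilon$ shows that the increment of $f_j$ over an interval depends only on its length. Hence the $f_j$ are affine with a common slope $C$, and
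$$w_r=Cy(r)+b+\tau(r)I$$
for a scalar function $\tau$. By (8),
$$CD^{(1)}(p,r)+N\big(\tau(p)-\tau(r)\big)>0\qquad(p\ne r).$$
Exchanging $p$ and $r$ shows that $C>0$ and that $|\tau(p)-\tau(r)|=O(|p-r|^2)$ locally. So $\tau$ is constant, and (9) holds.

*Step 7: the quantum lift.* For an orthonormal basis $\mathcal B$, let $\mathcal S_{\mathcal B}$ be the simplex of states diagonal in $\mathcal B$. Let $r,s\in\mathcal S_{\mathcal B}$. Conjugating $w_r-w_s$ by a unitary diagonal in $\mathcal B$ preserves its norm and the signs in (8), so it leaves $w_r-w_s$ unchanged. Thus $w_r-w_o$ is diagonal in $\mathcal B$, and step 6 gives
$$w_r-w_o=C_{\mathcal B}\big(y(r)-y(o)\big),\qquad r\in\mathcal S_{\mathcal B}.$$
If two bases share a vector, their simplices share a state other than $o$, and their constants agree. Every unitary is a product of two-level unitaries, each of which fixes a basis vector because $N\ge3$. Hence all $C_{\mathcal B}$ agree, and (9) holds on $\mathcal M$.

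*Step 8: the function $\Phi$.* By (1), (8) and (9),
$$D(p,r)=\Phi_p\big(D^{(\alpha)}(p,r)\big),$$
where $\Phi_p$ is strictly increasing on the interval $J_p=D^{(\alpha)}(p,\mathcal M)$. Its image is an interval, so it is continuous. It remains to remove the dependence on $p$.

Let $\mathcal M=\mathcal S$. As $t\to1$, $D^{(\alpha)}(p,(1-t)p+te_k)$ tends to $R(p_k)$, where
$$R(a)=\frac{1-a^q}{q(1-q)}\quad(q<1,\ q\neq0),\qquad R(a)=-\ln a\quad(q=0),\qquad R(a)=\infty\quad(q\ge1).$$
The function $R$ is nonincreasing. Strict convexity of $D^{(\alpha)}(p,\cdot)$ gives $J_p=[0,\max_kR(p_k))$.

Suppose that $p_k=p'_k$ and $0\le v<R(p_k)$. Consider the channel that keeps the outcome $k$ and redistributes all other outcomes in proportion to $p'$. It maps $p$ to $p'$ and fixes $e_k$, and a similar channel goes back. Applying both channels to the segments towards $e_k$ gives
$$\Phi_p(v)=\Phi_{p'}(v). \tag{11}$$

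Now take arbitrary $p,p'$ and $v\in J_p\cap J_{p'}$. Permuting $p$ does not change $\Phi_p$, so we may assume $v<R(p_1)$ and $v<R(p'_2)$. For small $\varepsilon$, (11) applies to each consecutive pair in
$$p,\qquad(p_1,\varepsilon,\dots),\qquad(\varepsilon,\varepsilon,\dots),\qquad(\varepsilon,p'_2,\dots),\qquad p'.$$
Hence the $\Phi_p$ are restrictions of one function $\Phi$. It is continuous and strictly increasing because the intervals $J_p$ are nested.

In the quantum case this proves $D=\Phi\circ D^{(\alpha)}$ on commuting pairs. For a general pair,
$$\langle x(p),y(r)\rangle=\sum_{i,j}x_iy_j|U_{ij}|^2,$$
where $x_i,y_j$ are the eigenvalues and $U$ relates the eigenbases. The matrix $(|U_{ij}|^2)$ is doubly stochastic. By Birkhoff's theorem, $D^{(\alpha)}(p,r)$ is a convex combination of values $D^{(\alpha)}(p,r')$ with $r'$ diagonal in an eigenbasis of $p$. That simplex is connected, so $D^{(\alpha)}(p,r)$ is itself such a value. Thus $\Phi_p=\Phi$ on all of $J_p$. Q.E.D.

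## 5. Applications to Voronoi diagrams

For sites $r_1,\dots,r_m\in\mathcal M$, the Voronoi regions of $D$ are
$$\operatorname{Vor}(r_k)=\{p\mid D(p,r_k)<D(p,r_l)\text{ for all }l\ne k\}.$$
The algorithm used in [1, 7] projects the upper envelope of $m$ hyperplanes in $\mathbf R^{d+1}$ to $\mathbf R^d$, and reads the result through a continuous map $\eta:\mathcal M\to\mathbf R^d$ that does not depend on the sites. Already for two sites this requires (3). Then $\eta$ is injective, so $d\ge n$. The next theorem determines when this smallest dimension is attained.

**Theorem 2.** *Let $D$ be a classical or quantum monotone divergence.*

i) *Some $\eta:\mathcal M\to\mathbf R^n$ straightens $D$ if and only if $D=\Phi\circ D^{(\alpha)}$, with $\Phi$ continuous and strictly increasing and $\alpha$ in the range of Theorem 1 iii). Every such $\eta$ is a system of escort coordinates.*

ii) *In that case, in escort coordinates of any weight, the Voronoi diagram is the projection of the upper envelope of the hyperplanes tangent to the graph of $\psi^*$ at the sites.*

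Proof) Necessity in i) follows from Proposition 1, since $D^{(\alpha)}=\Phi^{-1}\circ D$ is monotone. Conversely, neither $\Phi$ nor the factor $\lambda(p)$ changes the order of the sites as seen from $p$. By Theorem 1 i), the nearest site therefore maximizes $\sum_i\theta^i(r_k)\eta_i-\psi(r_k)$. This is the affine function tangent to $\psi^*$ at $\eta(r_k)$, which proves sufficiency and ii). Q.E.D.

**Corollary 2.** *A classical $f$-divergence can be straightened only if it is a multiple of an $\alpha$-divergence. A monotone quantum extension of the Rényi divergence of order $q\in(0,\infty)$ can be straightened only if it is the Petz–Rényi divergence $(q-1)^{-1}\ln\operatorname{tr}p^qr^{1-q}$, read as the relative entropy at $q=1$.*

Proof) Let $a,b$ be distributions on $N-1$ outcomes, and put $p=(1-t,ta)$ and $r=(1-t,tb)$. Every $f$-divergence, including $D^{(\alpha)}$, satisfies $D_f(p,r)=tD_f(a,b)$. So $D_f=\Phi\circ D^{(\alpha)}$ forces $\Phi$ to be linear on $[0,D^{(\alpha)}(a,b))$. These intervals exhaust its domain $[0,R(0+))$.

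For the second assertion, write the extension as $\Phi\circ D^{(\alpha')}$ and restrict it to diagonal states. There $D^{(1-2q)}$ is an increasing function of $D^{(\alpha')}$, hence a multiple of it by the first argument. This gives $\alpha'=1-2q$. The diagonal states then determine $\Phi$, since by step 8 they realize every value of $D^{(\alpha')}$. Q.E.D.

*Remark 2*: No chart straightens the total variation, Jensen–Shannon or Jeffreys divergence. The same holds for the Bures distance, the Belavkin–Staszewski relative entropy, and the sandwiched Rényi divergences of finite order $q\ge1/2$, $q\ne1$.

## 6. Concluding remarks

Among monotone divergences on three or more outcomes or levels, conformal flattening is possible exactly for the $\alpha$-family. The only essential freedom in the flattening is the weight $c$, and symmetry selects the usual escort probability. Asking only for flat Voronoi bisectors adds nothing beyond increasing reparametrizations of the divergence.

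We have not classified the additional examples that occur for $N=2$. Nor have we treated factors of the form $\lambda(p)\mu(r)$, which in general change the Voronoi diagram, or linearizations in dimension $d>n$.

## Appendix A: Proof of Lemma 1

For finitely many sites, related representations are Aurenhammer's identification of affine diagrams with power diagrams [17] and the theorem of Gilboa and Schmeidler [18], which assumes a diversity axiom. Here bisectors need not meet inside $\Omega$, so we argue locally and then continue the result. We use only that $\Omega\subset\mathbf R^n$ is open, connected and simply connected, with $n\ge2$.

Normalize each $\ell_{rs}$ to have unit gradient. We begin with four facts.

**(a)** *$\ell_{rs}$ depends continuously on $(r,s)$.* It vanishes somewhere on the segment $[r,s]$, so these functions are locally bounded. Continuity of $D$ and the sign principle identify every limit point.

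**(b)** *Every affine function with unit gradient that vanishes at $r$ is a limit of functions $\ell_{rs}$ with the same gradient and with $s\to r$.* For small $\varepsilon$, the map $\nu\mapsto\operatorname{grad}\ell_{r,r-\varepsilon\nu}$ of the unit sphere has positive inner product with $\nu$. It is thus homotopic to the identity, and hence onto. Moreover, $0<\ell_{r,r-\varepsilon\nu}(r)<\varepsilon$.

**(c)** Call three distinct sites a *crossing triple* if two of their bisector functions are independent and have a common zero in $\Omega$. By (a), this is an open condition. *For a crossing triple, the three functions are pairwise independent, and $\ell_{rt}$ is a positive combination of $\ell_{rs}$ and $\ell_{st}$ for every ordering.* To see this, suppose that $\ell_{rs}$ and $\ell_{st}$ are the given two. Then $\ell_{rt}$ vanishes at their common zeros in $\Omega$, so it lies in their span. At nearby points where one of the two is zero and the other is positive, $\ell_{rt}$ is positive by (3). Hence both coefficients are positive. Rearranging gives the other orderings.

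**(d)** *Two lifts on the same set of sites differ by $w\mapsto Cw+b$ with $C>0$, provided that their values are not collinear.* Triangles with corresponding sides positively parallel are homothetic, so we may assume that the lifts agree on a nondegenerate triangle. Every other value is determined by its directions to two suitable vertices.

By (b), a lift on a nonempty open set is never collinear. So (d) proves part ii).

*Local lifts.* Fix $r_0$. Using (b), choose nearby sites $a_0,\dots,a_n$ such that the gradients of the $\ell_{r_0a_i}$ are the vertices of a regular simplex. By (a), there is a ball $U$ around $r_0$ such that, for $r\in U$,
$$\Delta_r=\{\ell_{ra_i}\ge0\text{ for all }i\}$$
is a simplex contained in $\Omega$, with $U$ in its interior.

Any two facets of $\Delta_r$ meet, so each triple $(r,a_i,a_j)$ is crossing. By (c), we can choose positive multiples $m_i$ of $\ell_{ra_i}$ such that $\ell_{a_0a_j}$ is a positive multiple of $m_j-m_0$ for each $j\geq1$. There is an interior point of $\Delta_r$ where $m_0=\dots=m_n$. It is equidistant from all the $a_i$, so every $\ell_{a_ia_j}$ vanishes there. By (c), $\ell_{a_ia_j}$ is then a positive multiple of $m_j-m_i$.

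Thus $r\mapsto0$, $a_i\mapsto-m_i$ is a lift on $\{r,a_0,\dots,a_n\}$. By (d), we can normalize it so that its values $v_i$ at the $a_i$ do not depend on $r$. Let $w_r$ be its value at $r$. This is the intersection point of the lines $v_0+\mathbf R\ell_{ra_0}$ and $v_1+\mathbf R\ell_{ra_1}$, so it depends continuously on $r$.

For distinct $r,s\in U$, the hyperplane $\ell_{rs}=0$ meets the interior of $\Delta_r$. The section is a polytope of dimension $n-1\ge1$, so it has two distinct facets. These give indices $i,j$ for which $(r,s,a_i)$ and $(r,s,a_j)$ are crossing and $\ell_{rs},\ell_{ra_i},\ell_{ra_j}$ are independent. For $k=i,j$, (c) gives
$$w_s-v_k=\beta_k(w_r-v_k)-\gamma_k\ell_{rs},\qquad\beta_k,\gamma_k>0.$$
Therefore $w_r-w_s=(1-\beta_k)(w_r-v_k)+\gamma_k\ell_{rs}$ for both values of $k$. Independence forces $\beta_i=\beta_j=1$. Hence $w$ is a lift on $U$.

*Continuation.* By (d), local lifts differ on overlaps by unique transformations $w\mapsto Cw+b$. Since $\Omega$ is simply connected, continuation along paths gives a continuous map $w$ on $\Omega$ that is a lift near each point. We must show that it is also a lift for distant pairs.

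Fix $r$. For $s\ne r$, consider the line $\Lambda_s=w_s+\mathbf R\ell_{rs}$ in the space of affine functions. Fix $s_0\ne r$ and a neighbourhood $U\not\ni r$ of $s_0$ on which $w$ is a lift. Let $H$ be the zero set of $\ell_{rs_0}$ in $\Omega$. It is nonempty because $\Omega$ is connected.

Apply (b) to a hyperplane through $s_0$ and a point of $H$. This gives a site $a\in U$, arbitrarily close to $s_0$, for which $(r,s_0,a)$ is crossing. Next choose $p\in H$ with $\ell_{s_0a}(p)\ne0$. A nonzero affine function vanishing at $p$ and $s_0$ lies outside the span of $\ell_{rs_0}$ and $\ell_{s_0a}$, as evaluation at these two points shows. Applying (b) to it gives $b\in U$ for which $(r,s_0,b)$ is crossing and $\ell_{rs_0},\ell_{s_0a},\ell_{s_0b}$ are independent. Taking $b$ close enough to $s_0$ also makes $(r,a,b)$ crossing.

These properties persist when $s_0$ is replaced by a nearby $s$. By (c), the lines $\Lambda_s,\Lambda_a,\Lambda_b$ meet pairwise in single points. They are not coplanar, since $\ell_{rs}$, $w_s-w_a$ and $w_s-w_b$ are independent. Hence they are concurrent, and all $\Lambda_s$ with $s$ near $s_0$ pass through $\Lambda_a\cap\Lambda_b$.

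This common point is unique, because every open set of sites yields at least two different lines. It is therefore locally constant on the connected set $\Omega\setminus\{r\}$. Near $r$ it equals $w_r$. Consequently
$$w_r-w_s=\gamma(s)\ell_{rs}\qquad(s\ne r),$$
with $\gamma$ continuous and positive near $r$. If $\gamma(s_0)=0$, the nonzero vector $w_{s_0}-w_a=w_r-w_a$ would be proportional to both $\ell_{s_0a}$ and $\ell_{ra}$, contrary to (c). So $\gamma>0$ everywhere, which proves i).

*Uniqueness of the chart.* Let $\ell$ be a nonconstant affine function of $\eta$ with a zero in $\Omega$. Normalize it, approximate it as in (b), and take a limit point $\ell'$ of the corresponding bisector functions in the chart $\eta'$. By the sign principle, $\ell$ and $\ell'$ have the same sign on $\mathcal M$. The same holds with the charts exchanged. Thus $\eta'\circ\eta^{-1}$ and its inverse preserve hyperplane sections, and hence collinearity.

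We now use the local fundamental theorem of projective geometry [19]. It states that a continuous injective map from a connected open subset of $\mathbf{RP}^n$ into $\mathbf{RP}^n$, $n\ge2$, that takes collinear points to collinear points is the restriction of a projective transformation. This gives $L$, unique up to scale, and a continuous nowhere vanishing $\mu$. Changing the sign of $L$ if necessary proves iii). Q.E.D.

## Appendix B: The range of monotonicity

The divergence $D^{(\alpha)}$ is generated by $f(t)=(1-t^q)/(q(1-q))$, replaced by $t\ln t$ at $q=1$ and by $-\ln t$ at $q=0$. This function is convex for every $q$, which gives classical monotonicity. It is operator convex on $(0,\infty)$ for $-1\le q\le2$, that is, for $|\alpha|\le3$. Petz's theorem [20] states that the quantum $f$-divergence of an operator convex function is monotone under channels. This proves sufficiency.

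For necessity at fixed $N$ we use Matsumoto's reverse test [21]. Let $q>2$ and $r=\operatorname{diag}(1-(N-1)\varepsilon,\varepsilon,\dots,\varepsilon)$. Let $T$ have diagonal entries $1$, entries $T_{12}=T_{21}=1/2$, and zeros elsewhere. Then $p=r^{1/2}Tr^{1/2}$ is a state.

Write $T=\sum_kt_kv_kv_k^\dagger$ with orthonormal $v_k$ and $1/2\le t_k\le3/2$. Put $b_k=v_k^\dagger rv_k$ and $a_k=t_kb_k$. The channel
$$Z\mapsto\sum_k\frac{Z_{kk}}{b_k}\,r^{1/2}v_kv_k^\dagger r^{1/2}$$
maps the diagonal states $a,b$ to $p,r$. Monotonicity would therefore give
$$\operatorname{tr}p^qr^{1-q}\le\sum_kb_kt_k^q\le(3/2)^q.$$

As $\varepsilon\to0$, the largest eigenvalue $\mu$ of $p$ tends to $1$. Its unit eigenvector $\chi$ satisfies $(\mu-\varepsilon)\chi_2=p_{21}\chi_1$, so $|\chi_2|^2\sim\varepsilon/4$. Hence
$$\operatorname{tr}p^qr^{1-q}\ge\mu^q|\chi_2|^2\varepsilon^{1-q}\sim\varepsilon^{2-q}/4\to\infty,$$
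a contradiction. The case $q<-1$ follows from $D^{(\alpha)}(p,r)=D^{(-\alpha)}(r,p)$. Q.E.D.
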